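\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A sharp Rellich type theorem on the lattice]{A Rellich Type Theorem for Discrete Schr\"odinger Operators with Critically Decaying Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, square lattice, Rellich's theorem, embedded eigenvalue, Carleman estimate}

\begin{document}
\maketitle

\begin{abstract}
A Rellich type theorem is proved for Schr\"odinger operators on $\Z^d$, for all $d\ge2$ and all energies inside the spectrum. Away from thresholds the potential may be a long-range term plus a term of size $a/|n|$, and the optimal bound on $a$ is determined. At interior thresholds the critical size is $|n|^{-2}$. The absence of embedded eigenvalues and unique continuation in exterior domains follow.
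\end{abstract}

\section{Introduction}

By Rellich's theorem \cite{Re}, a solution of $(-\Delta-\lambda)u=0$, $\lambda>0$, outside a ball in $\R^d$ is zero if it is $o(|x|^{-(d-1)/2})$ at infinity. Kato \cite{Ka} added a potential, and showed that $-\Delta+V$ has no eigenvalue above $(\limsup|x||V(x)|)^2$. Agmon \cite{Ag} and Simon \cite{Si} included long-range potentials. This paper proves the corresponding results on the square lattice.

Let $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and put
$$
(\Delta_{disc}u)(n)=\frac14\sum_{j=1}^d\big(u(n+e_j)+u(n-e_j)\big)-\frac d2u(n).
$$
The spectrum of $-\Delta_{disc}$ is $[0,d]$, and the integers in it are called thresholds. With $\{\lambda\}$ the fractional part of $\lambda$, we set
$$
\nu(\lambda)=\sqrt{\{\lambda\}(1-\{\lambda\})}.
$$
Writing $|\nabla f|(n)=\max_{j,\pm}|f(n\pm e_j)-f(n)|$, we consider potentials
\begin{equation}\label{pot}
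V=V_S+V_L,\quad V_S(n)\in\C,\quad V_L(n)\in\R,\quad V_L=o(1),\quad|\nabla V_L|=o(|n|^{-1}).
\end{equation}
The Rellich condition on a sequence $u$ is
\begin{equation}\label{B0}
\lim_{R\to\infty}\frac1R\sum_{|n|<R}|u(n)|^2=0.
\end{equation}

\begin{theorem}\label{main}
There is a constant $c_d>0$, depending only on $d$, with the following property. Let $\lambda\in(0,d)$, $R_0>0$, let $V$ be as in \eqref{pot}, and let $u:\Z^d\to\C$ satisfy
\begin{equation}\label{eq}
(-\Delta_{disc}+V-\lambda)u=0\quad\text{for }|n|>R_0.
\end{equation}
Assume one of the following.
\begin{itemize}
\item[(A)] $\lambda\notin\Z$, and for some $s\in(-\frac12,0]$ we have $\langle n\rangle^su\in\ell^2$ and
$$\limsup_{|n|\to\infty}|n||V_S(n)|<\Big(s+\frac12\Big)\nu(\lambda).$$
\item[(B)] $\lambda\notin\Z$, \eqref{B0} holds, and $|V_S|+|\nabla V_L|=O(|n|^{-1-\epsilon_0})$ for some $\epsilon_0>0$.
\item[(C)] $\lambda\in\Z$, \eqref{B0} holds, $V_L=0$, and $\limsup_{|n|\to\infty}|n|^2|V(n)|<c_d$.
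\end{itemize}
Then $u(n)=0$ whenever $\max_j|n_j|\ge R_0$.
\end{theorem}

The constant in (A) is optimal for every $d$, $\lambda$ and $s$: the theorem fails if equality is allowed. In (B) one cannot weaken the condition on $V_S$ to $o(|n|^{-1})$, and in (C) one cannot take $c_d$ arbitrarily large. These facts are proved in Theorem \ref{sharp}. The endpoints $\lambda=0,d$ must be excluded, since finitely supported potentials can make them eigenvalues \cite{GL}. Two constants are left undetermined. We do not find the best $c_d$. Also, for the smaller class of real $V$ with $V_L=0$, we locate the best constant in (A), $s=0$, only within a factor $48d$.

The case $V=0$ is the theorem of Isozaki and Morioka \cite{IM}, which builds on Shaban and Vainberg \cite{SV}. Their method is division on the complex Fermi surface. It was extended to super-exponentially decaying potentials by Vesalainen \cite{Ve}, to periodic backgrounds by Liu \cite{Li}, and to exponentially decaying potentials by Ando, Isozaki and Morioka \cite{AIM}. For potentials with power decay, Mandich \cite{Ma} proved sub-exponential decay of eigenfunctions, and Nomura and Taira \cite{NT} excluded resonances at interior thresholds.

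The closest result is due to Ganguly and Liu \cite{GL}. For $d=2$ they exclude $\ell^2$ eigenfunctions if $V=O(|n|^{-1-\epsilon})$ and $\lambda\in(0,2)\setminus\{1\}$, or if $V=O(|n|^{-2-\epsilon})$ and $\lambda=1$. They also show that the exponents $1$ and $2$ cannot be lowered. Theorem \ref{main} extends their absence theorems to all dimensions, removes the $\epsilon$, and admits long-range potentials and solutions outside $\ell^2$. For $d\ge3$ we know of no earlier theorem of this kind for general potentials with power decay.

As in Froese and Herbst \cite{FH}, we improve the decay of $u$ in stages. We use the lattice conjugate operator of \cite{BS} and H\"ormander's approach to Carleman estimates \cite[Chapter 28]{Ho}; for lattice versions see \cite{FRRS,GL}. In particular, for $\lambda\notin\Z$ the radial estimate in \S4.2 is essentially that of \cite{GL}.

There are two new ingredients. The first concerns exponential rates. A radial weight $e^{t|n|}$ meets exceptional values of $t$, of the kind studied in \cite{HS}, at which the Carleman estimate degenerates. In \cite{GL} the critical rate is reached by a separate recursion argument in two dimensions. We use instead the weight $e^{t(|n_1|+\dots+|n_d|)}$, one orthant at a time, and show that it has no exceptional values (\S4.3). The second is an estimate at thresholds with weight $|n|^\mu$ which is uniform in $\mu$ (\S3.4). It rests on the fact that the critical points of the symbol on the Fermi surface are saddles.

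Applications and examples are given in \S2, the weighted estimates in \S3, and the proof of Theorem \ref{main} in \S4.

We fix some notation. The norm and inner product of $\ell^2(\Z^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Let $S^kv(n)=v(n+k)$ and
$$
A_j=\tfrac12(S^{e_j}+S^{-e_j}),\qquad D_j=\tfrac12(S^{e_j}-S^{-e_j}),\qquad D=(D_1,\dots,D_d).
$$
The symbols of $A_j$ and $D_j$ are $\cos\xi_j$ and $i\sin\xi_j$. With $E=d-2\lambda\in(-d,d)$, put $P=\sum_jA_j-E$, with symbol $p_0(\xi)=\sum_j\cos\xi_j-E$. Then \eqref{eq} reads
\begin{equation}\label{eq2}
(P+U)u=Wu,\qquad U=-2V_L,\quad W=2V_S.
\end{equation}
We write $\sin\xi=(\sin\xi_1,\dots,\sin\xi_d)$, $|x|_1=\sum|x_j|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Finally $r=r(x)\ge1$ is a smooth function on $\R^d$ equal to $|x|$ for $|x|\ge2$, and $\omega=\nabla r$.

\section{Some applications of Theorem \ref{main}}

\subsection{Absence of embedded eigenvalues in the whole space}

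\begin{theorem}\label{ev}
Let $V$ satisfy \eqref{pot}, with $a=\limsup|n||V_S(n)|<\infty$. Every eigenvalue $\lambda\in(0,d)$ of $-\Delta_{disc}+V$ satisfies $\nu(\lambda)\le2a$. In particular, if $V_S=o(|n|^{-1})$, there is no eigenvalue in $(0,d)\setminus\Z$. If $\limsup|n|^2|V(n)|<c_d$, there is no eigenvalue in $(0,d)$.
\end{theorem}

\begin{proof}
Suppose $u$ is an eigenfunction contradicting one of these assertions. Theorem \ref{main} applies with $R_0=1/2$, either in case (A) with $s=0$ or in case (C). So $u(n)=0$ for $n\neq0$, and the equation at $n=e_1$ gives $u(0)=0$.
\end{proof}

\subsection{Unique continuation in exterior domains}

Let $\Omega_{ext}\subset\Z^d$ have finite complement. Call a point interior if it and all its neighbors lie in $\Omega_{ext}$. Following \cite{IM}, we say that $\Omega_{ext}$ satisfies the cone condition if for each $n\in\Omega_{ext}$ it contains one of the $2d$ cones
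$\{m:\sum_{k\ne i}|m_k-n_k|\le\pm(m_i-n_i)\}$.

\begin{theorem}
Assume the cone condition. Let $u:\Omega_{ext}\to\C$ solve the equation in \eqref{eq} at all interior points, and assume \eqref{pot} and one of (A), (B), (C). Then $u=0$ on $\Omega_{ext}$.
\end{theorem}

\begin{proof}
Extend $u$ by zero. By Theorem \ref{main} it is finitely supported. Let the cone at $n$ be, say, the one in direction $+e_1$. If $m$ is in this cone, so are $m+e_1$ and its neighbors. The equation at $m+e_1$ thus expresses $u(m)$ by values at points of the cone with larger first coordinate. Downward induction on $m_1$ gives $u(n)=0$.
\end{proof}

No boundary condition was used. So under the cone condition, Theorem \ref{ev} also holds for the exterior Dirichlet and Robin operators of \cite{IM}.

\subsection{Optimality of the assumptions}

\begin{theorem}\label{sharp}
(1) Let $\lambda\in(0,d)\setminus\Z$ and $-\frac12\le s\le0$. There are $V$ as in \eqref{pot} and a nowhere vanishing solution of $(-\Delta_{disc}+V-\lambda)u=0$ on $\Z^d$ such that
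$$
\langle n\rangle^su\in\ell^2,\qquad|\nabla V_L|=O(|n|^{-7/5}),\qquad\limsup|n||V_S(n)|=(s+\tfrac12)\nu(\lambda).
$$
(2) Every $\lambda\in(0,d)$ is an eigenvalue of $-\Delta_{disc}+V$ for a real $V$, with $\limsup|n||V(n)|\le24d\,\nu(\lambda)$ if $\lambda\notin\Z$, and with $V=O(|n|^{-2})$ if $\lambda\in\Z$.
\end{theorem}

For $s=-\frac12$ the solution in (1) satisfies \eqref{B0}. Part (2) is a construction of von Neumann--Wigner type \cite{NW}; compare \cite{FS} and, for $d=2$, \cite{GL}.

\begin{proof}
Choose $k\in[0,\pi)$ with $\cos k=1-2\{\lambda\}$, so that $\sin k=2\nu(\lambda)$. Choose signs $\epsilon_2,\dots,\epsilon_d$ with $\cos k+\sum_{j\ge2}\epsilon_j=E$. Write $x=(t,z)\in\R\times\R^{d-1}$ and $\epsilon^z=\prod_{j\ge2}\epsilon_j^{z_j}$.

(1) Let $\beta=s+\frac12$. For large $r$ put $u=e^{ikt}\epsilon^ze^\psi$, where $\psi=L+i\Theta$,
$$
e^L=r^{-\beta}(\log r)^{-2}(r+|z|^2)^{-(d-1)/4},\qquad
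\Theta=\frac{\sin k}{4t}\,\chi\sum_{j\ge2}\epsilon_jz_j^2 .
$$
Here $\chi=\chi_0(\log\langle z\rangle/\log|t|)$ for $|t|\ge2$ and $\chi=0$ otherwise, with $\chi_0$ smooth, equal to $1$ on $(-\infty,0.55]$ and to $0$ on $[0.6,\infty)$. Put $u=1$ at the remaining points. Since $\sum_{T\le r<2T}|u|^2\le CT^{1-2\beta}(\log T)^{-3}$, we have $r^su\in\ell^2$.

Differentiation shows that $\psi_t=O(r^{-4/5})$, $\nabla_z\psi=O(r^{-2/5})$, $\nabla_z^2\psi=O(r^{-1})$, $\nabla\psi_t=O(r^{-7/5})$ and $\nabla^3\psi=O(r^{-3/2})$. Hence Taylor's formula gives
$$
\frac{Pu}u=F+O(r^{-6/5}),\qquad F=i\sin k\,\psi_t+\frac12\sum_{j\ge2}\epsilon_j\big(\partial_j^2\psi+(\partial_j\psi)^2\big),
$$
with $F=O(r^{-4/5})$ and $\nabla F=O(r^{-7/5})$. Let $V=Pu/(2u)$, and $V_L=\frac12\Re F$ for large $r$. A derivative falling on $\chi$ gains a factor $1/\log r$, so
$$
\Im F=\sin k\Big(-\frac{\beta t}{r^2}+\frac{d-1}{4(r+|z|^2)}\Big(\frac{\chi r}t-\frac tr\Big)\Big)+o(r^{-1}).
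$$
The second term is $o(r^{-1})$. Indeed, where $\langle z\rangle\le|t|^{0.55}$ we have $\chi=1$ and $r/|t|\to1$, and elsewhere $|z|^2\ge cr^{1.1}$. Thus $V_S=-i\beta\nu(\lambda)t/r^2+o(r^{-1})$.

(2) Let $y(t)=\cos k(t-\frac12)$, $g(0)=0$ and
$$g(t+1)-g(t)=y(t)^2y(t+1)^2=\tfrac14(\cos k+\cos2kt)^2.$$
Then $g(t)=\gamma t+O(1)$ with $\frac18\le\gamma\le1$. Put $F=(1+g^2+|z|^2)^{-d/2}$ and $u=y(t)\epsilon^zF$, so $0\ne u\in\ell^2$. Where $y(t)=0$ we have $g(t\pm1)=g(t)$, hence $Pu=0$, and we set $V=0$. Elsewhere set $V=Pu/(2u)$. Taylor's formula in $(g,z)$ gives
$$
V=\tfrac14\,y(t)\big(y(t+1)^3-y(t-1)^3\big)\,\partial_gF/F+O(r^{-2}).
$$
Now use $|y(t+1)^3-y(t-1)^3|\le6\sin k$ and $|\partial_gF/F|\le(8d+o(1))/r$.
\end{proof}

\section{Weighted estimates on the lattice}

For a weight $w>0$, we denote by $\cO(w)$ any operator $\sum_{|k|\le k_0}a_k(n)S^k$ with $|a_k|\le Cw$, where $k_0$ is an absolute constant. Our weights change by a bounded factor between neighboring points. Hence $\|\cO(w)v\|\le C\|wv\|$ and $|(\cO(w)v,v)|\le C\|w^{1/2}v\|^2$. If $a$ is smooth and $|\nabla^2a|\le w$, then
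\begin{equation}\label{leib}
[A_j,a]=(\partial_ja)D_j+\cO(w),\qquad[D_j,a]=(\partial_ja)A_j+\cO(w).
\end{equation}
Also $[A_j,n_j]=D_j$, $[D_j,n_j]=A_j$ and $A_j^2-D_j^2=1$.

\subsection{Some remarks on the Fermi surface}

\begin{lemma}\label{fermi}
(1) For each $\eta>0$ there is $M$ with $|\sin\xi|^2+Mp_0^2\ge4\nu(\lambda)^2-\eta$ on $\T^d$.

(2) Let $\lambda\in\Z\cap(0,d)$ and $q_k=|\sin\xi|^2+2p_0\cos\xi_k$. There are $M_0,c>0$ such that, for all $k$ and $\xi$,
\begin{gather}
q_k+M_0p_0^2\ge c\sum_j(\cos\xi_j-\cos\xi_k)^2\sin^2\xi_j,\label{SI}\\
\sum_j(\cos\xi_j-\cos\xi_k)^2+\sin^2\xi_k+p_0^2\ge c.\label{SI2}
\end{gather}
\end{lemma}

\begin{proof}
(1) With $t_j=\sin^2(\xi_j/2)$, the equation $p_0=0$ becomes $\sum t_j=\lambda$, and $|\sin\xi|^2=4\sum t_j(1-t_j)$. This concave function takes its minimum on $\{t\in[0,1]^d:\sum t_j=\lambda\}$ at a vertex, where it equals $4\nu(\lambda)^2$. The claim follows by compactness.

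(2) A zero of the left side of \eqref{SI2} would give $E=\pm d$. So \eqref{SI2} holds.

On $\{p_0=0\}$ we have $q_k=|\sin\xi|^2$. By compactness it suffices to prove \eqref{SI} near a point where $p_0=0$ and $\sin\xi=0$. There $\cos\xi_j=\epsilon_j(1-t_j)$ with $\epsilon_j=\pm1$, $\sum\epsilon_j=E$ and small $t_j\ge0$. Changing the signs of $E$ and of all cosines if necessary, assume $\epsilon_k=1$. Let $t_\pm=\sum_{\epsilon_j=\pm1}t_j$. Then
$$p_0=t_--t_+,\qquad q_k=4t_-+O(t_+^2+t_-^2).$$
Since $p_0^2\ge\frac12t_+^2-t_-^2$, we get $q_k+M_0p_0^2\ge t_-+t_+^2$ for large $M_0$ and small $t_\pm$. The sum in \eqref{SI} is at most $8t_-+2t_+^3$.
\end{proof}

\subsection{A virial inequality}

Given $\theta_0,K\ge0$, not both zero, $0<\epsilon<1$ and $R\ge1$, put
\begin{equation}\label{weights}
\theta(r)=\frac{\theta_0+K(1+r/R)^{-\epsilon}}r,\quad m(r)=\exp\int_1^r\theta,\quad\rho=m\min(\theta,r^{-1}).
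\end{equation}
Uniformly in $R$ we have $|m^{(k)}|\le C_kr^{-k}m$, $|\rho'|\le C\rho/r$ and $m\le r^{\theta_0+K}$. For fixed $R$ we have $m\le C_Rr^{\theta_0}$. As $R\to\infty$, $\rho$ tends to a positive multiple of $r^{\theta_0+K-1}$.

\begin{lemma}\label{virial}
Let $v=0$ for $|n|<4$, and let $T^{-1}\sum_{T<|n|<3T}m|v|^2\to0$ as $T\to\infty$. Put $f=(P+U)v$. For each $\eta>0$ there is $C$, independent of $R$ and $v$, such that
$$
\|\rho^{1/2}Dv\|^2\le(4+\eta)\|m\rho^{-1/2}f\|^2+C\sum_n\big(m^2\rho^{-1}r^{-4}+m|\nabla U|\big)|v|^2.
$$
\end{lemma}

\begin{proof}
Let $a=m(r)\omega$. For $|x|\ge2$ its Jacobian is $m'\omega\omega^T+mr^{-1}(I-\omega\omega^T)\ge\rho I$. The operator
$$B=\tfrac12\sum_j(a_jD_j+D_ja_j)=a\cdot D+\cO(m/r)$$
is antisymmetric. For finitely supported $v$ we have $2\Re(f,Bv)=([P+U,B]v,v)$. By \eqref{leib},
\begin{align*}
-([P,B]v,v)&=\Re\sum_j(D_jv,[P,a_j]v)\\
&\ge\|\rho^{1/2}Dv\|^2-C\|\rho^{1/2}Dv\|\,\|m\rho^{-1/2}r^{-2}v\|.
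\end{align*}
Moreover $|([U,B]v,v)|\le C\sum m|\nabla U||v|^2$. Since $\rho\le m/r$,
$$
|(f,Bv)|\le\|m\rho^{-1/2}f\|\big(\|\rho^{1/2}Dv\|+C\|m\rho^{-1/2}r^{-2}v\|\big).
$$
Young's inequality now gives the claim.

For general $v$, apply this argument to $\chi_Tv$, where $\chi_T=\chi(r/T)$, $0\le\chi\le1$, $\chi=1$ on $[0,\frac32]$ and $\chi=0$ on $[\frac52,\infty)$. The only new term is $([P,\chi_T]v,B\chi_Tv)$, which tends to $0$ by hypothesis. Fatou's lemma concludes the proof.
\end{proof}

Take $U=0$, $K=0$ and $\theta_0=2\mu+1$, $\mu\ge0$. For finitely supported $v$ vanishing on $|n|<4$ we obtain
\begin{equation}\label{grad}
\|r^\mu Dv\|\le C_\mu\big(\|r^{\mu+1}Pv\|+\|r^{\mu-1}v\|\big).
\end{equation}

\subsection{Carleman estimates for general weights}

For a symbol $a(x,\xi)=\sum_{|k|\le k_0}a_k(x)e^{ik\cdot\xi}$, put $\Op(a)=\sum a_k(n)S^k$. For an open set $\Omega\subset\{|x|>2\}$, let $\Omega'$ be the set of $n\in\Z^d$ such that the closed ball of radius $|n|^{2/3}$ about $n$ lies in $\Omega$. We need a form of the sharp G\aa rding inequality.

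\begin{lemma}\label{garding}
Suppose that $a\ge0$ on $\Omega\times\T^d$, and $|\partial^\alpha a_k|\le C_0r^{-|\alpha|}$ on $\Omega$ for $|\alpha|\le2$. Then
$\Re(\Op(a)G,G)\ge-C\|r^{-1/2}G\|^2$ for $G$ finitely supported in $\Omega'$, with $C=C(d,C_0)$.
\end{lemma}

\begin{proof}
A dyadic partition $\sum\chi_i(r)^2=1$ gives $\sum\chi_i\Op(a)\chi_i=\Op(a)+\cO(r^{-1})$. So we may assume that $G$ is supported in $T\le r\le4T$, with $T$ large.

Let $L=\lceil T^{1/2}\rceil$, and let $\psi(n)$ be the multiple of $\prod_j(L-|n_j|)_+$ with $\|\psi\|=1$. Apply the nonnegative Fourier multiplier $a(m,\cdot)$ to $\psi(\cdot-m)G$, and sum over $m\in\Z^d$:
$$
0\le\sum_{n,k}G(n+k)\overline{G(n)}\sum_ma_k(m)\psi(n-m)\psi(n+k-m).
$$
The function $m\mapsto\psi(n-m)\psi(n+k-m)$ is symmetric about $n+k/2$. Its sum is $1-\frac12\|S^k\psi-\psi\|^2=1+O(L^{-2})$. By Taylor's formula, the inner sum is $a_k(n+k/2)+O(L^{-2}+L^2T^{-2})=a_k(n)+O(T^{-1})$.
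\end{proof}

Let $\tau=\kappa r^{-\gamma}$ with $\kappa>0$, $0\le\gamma\le1$, and suppose $\tau\le1$ on $\Omega$. Let $\phi$ be real and smooth, with
$$|\partial^\alpha\phi|\le C_0\tau r^{1-|\alpha|}\quad\text{on }\Omega,\qquad1\le|\alpha|\le4.$$
Define $Z_j=\sin(\xi_j+i\partial_j\phi)$ and the real symbols $p_1,p_2,b,\sigma$ by
$$
p_1+ip_2=p_0(\xi+i\nabla\phi),\qquad b=\sum_{j,k}(\partial_j\partial_k\phi)Z_j\overline{Z_k},\qquad\sigma=\sum_j\omega_j^2\cos\xi_j.
$$
Put $\varepsilon_U=\sup_{\Omega\cap\Z^d}(|U|+|U|^2+r|\nabla U|)$.

\begin{prop}\label{carleman}
Suppose that for some $l\in\{0,1\}$ and $M,c_0>0$,
\begin{equation}\label{pc}
\frac r\tau\,b+M\big(p_1^2+\tau^{-2}p_2^2\big)+2l\sigma p_1\ge c_0\tau^{2l}\quad\text{on }\Omega\times\T^d.
\end{equation}
Then there is $C=C(d,C_0,M,c_0)$ with the following property. If $v$ is supported in $\Omega'\cap\{r\tau\ge C\}$ and $e^\phi v\in\ell^2$, then $G=(\tau/r)^{1/2}e^\phi v$ satisfies
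$$
c_0\|\tau^lG\|^2\le\|e^\phi(P+U)v\|^2+C\big(\|r^{-1/2}G\|^2+\varepsilon_U\|G\|^2\big).
$$
\end{prop}

\begin{proof}
The operator $e^\phi(P+U)e^{-\phi}$ has bounded coefficients, so we may take $g=e^\phi v$ finitely supported. Let $e,e'$ run over $\pm e_1,\dots,\pm e_d$. The symmetric and antisymmetric parts of this operator are
\begin{align*}
X&=\tfrac12\sum_e\cosh(\phi(n)-\phi(n+e))S^e-E+U=\Op(p_1)+U+\cO(\tau/r),\\
Y&=\tfrac12\sum_e\sinh(\phi(n)-\phi(n+e))S^e=i\Op(p_2)+\cO(\tau/r),
\end{align*}
and
\begin{equation}\label{square}
\|(X+Y)g\|^2=\|Xg\|^2+\|Yg\|^2+([X,Y]g,g).
\end{equation}
We use $[\alpha S^e,\beta S^{e'}]=\big(\alpha(n)\beta(n+e)-\beta(n)\alpha(n+e')\big)S^{e+e'}$ and Taylor's formula. This gives
$$
[X-U,Y]=-\tfrac14\sum_{e,e'}\phi''(e,e')\cosh\big((e-e')\cdot\nabla\phi\big)S^{e+e'}+\cO(\tau r^{-2}).
$$
The main term is $\Op(b)$, as one sees by writing $Z_j$ in exponentials. Also $[U,Y]=\cO(\varepsilon_U\tau/r)$. With $\mathcal R=\|r^{-1/2}G\|^2+\varepsilon_U\|G\|^2$ we therefore have
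\begin{equation}\label{comm}
([X,Y]g,g)\ge\Re\big(\Op(rb/\tau)G,G\big)-C\mathcal R.
\end{equation}

The symbols $rb/\tau$, $p_1$, $p_2/\tau$, $\sigma$ and $\tau^2$ satisfy the derivative bounds of Lemma \ref{garding}. For two such real symbols, $\Op(a_1a_2)=\Op(a_1)^*\Op(a_2)+\cO(r^{-1})$. Lemma \ref{garding} and \eqref{pc} thus yield
\begin{align*}
c_0\|\tau^lG\|^2\le{}&\Re\big(\Op(rb/\tau)G,G\big)+C\mathcal R\\
&+M\|\Op(p_1)G\|^2+M\|\Op(p_2/\tau)G\|^2+2|(\Op(p_1)G,\Op(\sigma)G)|.
\end{align*}
Here
\begin{align*}
\Op(p_1)G&=(\tau/r)^{1/2}Xg-UG+\cO(r^{-1})G,\\
i\Op(p_2/\tau)G&=(r\tau)^{-1/2}Yg+\cO(r^{-1})G.
\end{align*}
Since $\tau/r\le\min(r^{-1},(r\tau)^{-1})$, the last three terms of the inequality sum to at most $\|Xg\|^2+\|Yg\|^2+C\mathcal R$ when $r\tau$ is large. Combine this with \eqref{square} and \eqref{comm}.
\end{proof}

\subsection{Threshold energies}

\begin{prop}\label{thr}
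Let $\lambda\in\Z\cap(0,d)$. There is $\Lambda=\Lambda(d)$ such that for every $\mu\ge\frac14$ there is $R_\mu\ge4$ with
\begin{equation}\label{thrC}
\|r^{\mu-1}v\|\le\Lambda\|r^{\mu+1}Pv\|
\end{equation}
for all $v$ finitely supported in $\{r\ge R_\mu\}$. For large $\mu$ one can take $R_\mu=\mu^{7/4}$.
\end{prop}

\begin{proof}[Proof for large $\mu$]
Constants are independent of $\mu$ in this part. Let $g=r^{\mu-1}v$ be supported in $r\ge\mu^{7/4}$, and let $\mathcal P=r^{\mu+1}Pr^{1-\mu}$. We show that $\mu\|g\|\le C\|\mathcal Pg\|$.

\emph{Step 1: a model operator.} Let $z=n+e/2$. The coefficient of $\frac12S^e$ in $\mathcal P$ is
\begin{align*}
|n||n+e|\Big(\frac{|n|}{|n+e|}\Big)^\mu&=\big(|z|^2+O(1)\big)\exp\Big(-\frac{\mu\,z\cdot e}{|z|^2}+O(\mu r^{-3})\Big)\\
&=n\cdot(n+e)-\mu\,z\cdot e+\frac{\mu^2}2(\omega\cdot e)^2-\frac{\mu^3}{6r}(\omega\cdot e)^3+O(\mu^{1/2}),
\end{align*}
because $\mu^4/r^2\le\mu^{1/2}$ and $\mu^2/r\le\mu^{1/4}$. Hence
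\begin{equation}\label{model}
\mathcal P=\mathcal P_0-\frac{\mu^3}{6r}\sum_j\omega_j^3D_j+\cO(\mu^{1/2}),\qquad\mathcal P_0=X-\mu B,
\end{equation}
where
$$
X=\sum_kn_kPn_k+\frac{\mu^2}2\Sigma,\qquad\Sigma=\sum_j\omega_jA_j\omega_j,\qquad B=\sum_j\big(n_jD_j+\tfrac12A_j\big).
$$
As $X$ is symmetric and $B$ antisymmetric,
$$\|\mathcal P_0g\|^2\ge\|Xg\|^2+\mu([B,X]g,g).$$

\emph{Step 2: the commutator.} We have $[B,A_j]=-D_j^2$ and $[B,n_k]=n_kA_k+\frac12D_k=A_kn_k-\frac12D_k$. With $q_k$ from Lemma \ref{fermi}, this gives
$$[B,n_kPn_k]=n_k\Op(q_k)n_k+\cO(1).$$
By \eqref{leib}, $[B,\omega_j]=\omega_j(A_j-\Sigma)+\cO(r^{-1})$. Put $K_{jk}=A_j-A_k$. Since $\sum_{j,k}\omega_j^2\omega_k^2(\cos\xi_j-\cos\xi_k)^2=2\sum_j\omega_j^2\cos^2\xi_j-2\sigma^2$, we get
$$
([B,\Sigma]g,g)=\sum_{j,k}\|\omega_j\omega_kK_{jk}g\|^2+\sum_j\|\omega_jD_jg\|^2+O(\|r^{-1/2}g\|^2).
$$
Next, $X=r^2P+\cO(r+\mu^2)$ implies
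\begin{equation}\label{Pg}
\|rPg\|+\|Pn_kg\|\le C\mu^{-7/4}\|Xg\|+C\mu^{1/4}\|g\|.
\end{equation}
Apply \eqref{SI} to $n_kg$ by Plancherel's theorem, and estimate the term $\mu M_0\|Pn_kg\|^2$ by \eqref{Pg}. We obtain
\begin{equation}\label{N}
\mathcal N\le C\|\mathcal P_0g\|^2+C\mu^{3/2}\|g\|^2,
\end{equation}
where
$$
\mathcal N=\|Xg\|^2+\sum_{j,k}\big(\mu\|D_jK_{jk}n_kg\|^2+\mu^3\|\omega_j\omega_kK_{jk}g\|^2\big)+\mu^3\sum_j\|\omega_jD_jg\|^2.
$$

\emph{Step 3: the uncertainty principle.} The identity $A_jn_jD_j-D_jn_jA_j=-1$ gives $\|h\|^2=-2\Re(rD_jh,\omega_jA_jh)$ for $h=K_{jk}\omega_kg$. Therefore
$$
\mu^2\|K_{jk}\omega_kg\|^2\le\mu\|rD_jh\|^2+\mu^3\|\omega_jA_jh\|^2\le C\mathcal N+C\mu\|g\|^2.
$$
Here we used $rD_jh=D_jK_{jk}n_kg+\cO(1)g$ and $\omega_jA_jh=A_j\omega_j\omega_kK_{jk}g+\cO(r^{-1})g$.

The same bound holds for $\mu^2\|D_k\omega_kg\|^2$, by the last term of $\mathcal N$, and for $\mu^2\|P\omega_kg\|^2$, by \eqref{Pg}. Apply \eqref{SI2} to $\omega_kg$ and sum over $k$. This gives $\mu^2\|g\|^2\le C\mathcal N+C\mu\|g\|^2$. Together with \eqref{N}, for large $\mu$,
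$$
\mu\|g\|+\mu^{3/2}\sum_j\|\omega_jD_jg\|\le C\|\mathcal P_0g\|.
$$
Since $\mu^3/r\le\mu^{5/4}$, \eqref{model} now gives $\|(\mathcal P-\mathcal P_0)g\|\le C\mu^{-1/4}\|\mathcal P_0g\|$. Hence $\mu\|g\|\le C\|\mathcal Pg\|$.
\end{proof}

\begin{proof}[Proof for $\frac14\le\mu\le\mu_0$]
Constants may now depend on $\mu_0$.

\emph{Step 1: an inequality on $\R^d$.} Let $J=\operatorname{diag}(\epsilon_1,\dots,\epsilon_d)$, where $\epsilon_j=\pm1$ and both signs occur. Let $\Box=\sum\epsilon_j\partial_j^2$. We claim that for Schwartz functions $\varphi$,
\begin{equation}\label{box}
\|\langle x\rangle^{\mu-1}\varphi\|_{L^2}\le C\|\langle x\rangle^{\mu+1}\Box\varphi\|_{L^2}.
\end{equation}
Let $e$ be a unit vector with $Je\cdot e=0$, and let $y=Je\cdot x$, so that $\partial_ey=0$. Integration by parts gives
$$
\Re\int y|y|^{2\mu}\,\Box\varphi\;\partial_e\overline\varphi\,dx=-(2\mu+1)\int|y|^{2\mu}|\partial_e\varphi|^2dx .
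$$
Hence $\||y|^\mu\partial_e\varphi\|_{L^2}\le\||x|^{\mu+1}\Box\varphi\|_{L^2}$.

If $d\ge3$, each component of the set of such $e$ is a real analytic manifold spanning $\R^d$. A nonzero linear form therefore vanishes only on a null subset of it. By compactness,
$$\int|Je\cdot x|^{2\mu}|e\cdot\zeta|^2de\ge c|x|^{2\mu}|\zeta|^2\qquad(x\in\R^d,\ \zeta\in\C^d).$$
Averaging over $e$ yields
\begin{equation}\label{box2}
\||x|^\mu\nabla\varphi\|_{L^2}\le C\||x|^{\mu+1}\Box\varphi\|_{L^2}.
\end{equation}
If $d=2$, then $\Box=\pm2\partial_e\partial_{e'}$ with $e,e'$ orthonormal. The inequality $\partial_e\big((x\cdot e)|x|^{2\mu}\big)\ge|x|^{2\mu}$ gives $\||x|^\mu\partial_{e'}\varphi\|_{L^2}\le2\||x|^{\mu+1}\partial_e\partial_{e'}\varphi\|_{L^2}$. Exchanging $e$ and $e'$, we get \eqref{box2} again.

Hardy's inequality $(d+2\mu-2)\||x|^{\mu-1}\varphi\|_{L^2}\le2\||x|^\mu\nabla\varphi\|_{L^2}$ now proves \eqref{box} for $\mu\le1$. For $\mu>1$, add the estimate for $\mu=1$.

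\emph{Step 2: transfer to the lattice.} Let $\tilde v(\xi)=\sum v(n)e^{-in\cdot\xi}$, so that $\|r^\beta v\|$ is equivalent to $\|\tilde v\|_{H^\beta(\T^d)}$. Let $\xi^0$ be one of the finitely many common zeros of $p_0$ and $\sin\xi$. In the coordinates $\zeta_j=2\sin((\xi_j-\xi_j^0)/2)$ we have
$$p_0=-\tfrac12\sum_j\epsilon_j\zeta_j^2,\qquad\epsilon_j=\cos\xi^0_j.$$
Both signs occur because $|E|<d$. Let $\chi$ be a cutoff in this chart, equal to $1$ near $\xi^0$. Local Sobolev norms are invariant under coordinate changes, uniformly for bounded orders. So \eqref{box} gives $\|\chi\tilde v\|_{H^{\mu-1}}\le C\|\chi p_0\tilde v\|_{H^{\mu+1}}$.

The complement $1-\sum\chi$ of these cutoffs is a combination of $p_0$ and the $\sin\xi_j$ with smooth coefficients. Thus
$$
\|r^{\mu-1}v\|\le C\|r^{\mu+1}Pv\|+C\|r^{\mu-1}Dv\|.
$$
By \eqref{grad}, the last term is at most $\frac12(\|r^{\mu+1}Pv\|+\|r^{\mu-1}v\|)$ if $R_\mu$ is large. This proves \eqref{thrC}.
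\end{proof}

\section{Proof of Theorem \ref{main}}

We take $c_d=1/(4\Lambda)$. If $\Gamma\subset\{|n|>R_0\}$ and $v=1_\Gamma u$, then \eqref{eq2} gives
\begin{equation}\label{cut}
(P+U)v=Wv+f_0,\qquad f_0=[P,1_\Gamma]u.
\end{equation}
Here $f_0$ is supported at the ends of the edges joining $\Gamma$ to its complement. In \S4.1 and \S4.2, $\Gamma=\{r\ge R_1\}$ with $R_1$ large. Note that $W=O(r^{-1})$ in all cases, and that \eqref{B0} implies $r^{-\beta}u\in\ell^2$ for every $\beta>\frac12$.

\subsection{Decay faster than any power}

\begin{lemma}\label{poly}
We have $r^\mu u\in\ell^2$ for every $\mu$.
\end{lemma}

\begin{proof}[Proof in cases (A) and (B)]
Fix $K>0$ and $0<\epsilon<1$ in \eqref{weights}. In case (A) take $\theta_0=2s+1\in(0,1]$. In case (B) take $\theta_0=0$ and $\epsilon<\epsilon_0$. For each $R$, Lemma \ref{virial} applies to $v$, and $\rho^{1/2}v\in\ell^2$. Uniformly in $R$,
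$$
m/\rho\le r/\theta_0\ \text{ in case (A)},\qquad m/\rho\le Cr^{1+\epsilon}\ \text{ in case (B)}.
$$
In both cases it follows that
\begin{equation}\label{small}
\limsup_{|n|\to\infty}\ \sup_{R\ge1}\ (m/\rho)|W|<\nu(\lambda),
\end{equation}
and that $(m/\rho)^2r^{-4}+(m/\rho)|\nabla U|\to0$ uniformly in $R$.

Apply Lemma \ref{fermi}(1) to $\rho^{1/2}v$ and commute the weight:
$$
(4\nu(\lambda)^2-\eta)\|\rho^{1/2}v\|^2\le(1+\eta)\|\rho^{1/2}Dv\|^2+C\|\rho^{1/2}Pv\|^2+C\|\rho^{1/2}r^{-1}v\|^2.
$$
Insert Lemma \ref{virial} and \eqref{cut}. We get
$$
(4\nu(\lambda)^2-\eta)\|\rho^{1/2}v\|^2\le\sum_n\Big((4+C'\eta)(m/\rho)^2|W|^2+o(1)\Big)\rho|v|^2+C(R_1).
$$
Here $C'$ is an absolute constant, $o(1)\to0$ as $|n|\to\infty$ uniformly in $R$, and $C(R_1)$ is independent of $R$. By \eqref{small}, the sum is absorbed if we take $\eta$ small and then $R_1$ large. Letting $R\to\infty$ gives $\sum r^{\theta_0+K-1}|u|^2<\infty$, and $K$ is arbitrary.
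\end{proof}

\begin{proof}[Proof in case (C)]
Let $\|v\|_\mu=\|r^{\mu-1}v\|+\|r^\mu Dv\|$. Use Lemma \ref{virial} with $\theta_0=0$, $K=\frac32$ and $\epsilon=\frac14$. Then $m^2/\rho\le Cr^{11/4}$ and $W=O(r^{-2})$, so
$$\|\rho^{1/2}Dv\|^2\le C\sum r^{-5/4}|u|^2+C(R_1)<\infty$$
uniformly in $R$. Letting $R\to\infty$ gives $\|u\|_{1/4}<\infty$.

Suppose that $\mu=\sup\{\mu':\|u\|_{\mu'}<\infty\}$ is finite. By \eqref{leib}, $\|r^{\mu+1}[P,\chi_T]v\|\to0$ as $T\to\infty$ whenever $\|v\|_\mu<\infty$. So \eqref{grad} and \eqref{thrC} extend to all $v$ supported in $\{r\ge R_\mu\}$ with $\|v\|_\mu<\infty$.

Take $R_1\ge R_\mu$ so large that $|W|\le r^{-2}/(2\Lambda)$ on $\Gamma$. Put $w=r^\delta(1+r/R)^{-2\delta}$ with $0<\delta<1$. Then $\|wv\|_\mu<\infty$, because $w\le C_Rr^{-\delta}$. Since $|\nabla^kw|\le C\delta r^{-k}w$ for $k=1,2$, \eqref{leib} and \eqref{cut} give
$$
\|r^{\mu+1}P(wv)\|\le\frac1{2\Lambda}\|r^{\mu-1}wv\|+C\delta\|wv\|_\mu+C(R_1).
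$$
By \eqref{thrC} the first term on the right is absorbed. Then \eqref{thrC} and \eqref{grad} give $\|wv\|_\mu\le C\delta\|wv\|_\mu+C(R_1)$, with $C$ independent of $\delta$ and $R$. Choose $\delta$ small and let $R\to\infty$. We obtain $\|u\|_{\mu+\delta}<\infty$, a contradiction.
\end{proof}

\subsection{Exponential decay}

\begin{lemma}\label{expo}
There is $c>0$ such that $u(n)=O(e^{-c|n|})$.
\end{lemma}

\begin{proof}[Proof in cases (A) and (B)]
Let $\phi=\kappa\log r$ and $\tau=\kappa/r$. Then $rb/\tau=|Z|^2-2|\omega\cdot Z|^2$. Take $l=0$ and $M=2$. As $\tau\to0$, the left side of \eqref{pc} tends uniformly to $|\sin\xi|^2+2p_0^2$, which is positive since $\lambda\notin\Z$. So \eqref{pc} holds on $\Omega=\{\tau<\tau_0\}$, with $\tau_0$ and $c_0$ independent of $\kappa$.

Take $R_1=2\kappa/\tau_0$. For large $\kappa$, Lemma \ref{poly} and Proposition \ref{carleman} give
$$
\kappa^{1/2}\|r^{\kappa-1}v\|\le C\|r^\kappa(Wv+f_0)\|\le C\|r^{\kappa-1}v\|+C(R_1+1)^\kappa .
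$$
Hence $|u(n)|\le C|n|\big((R_1+1)/|n|\big)^\kappa$ for $|n|\ge R_1$. Given a large $n$, choose $\kappa$ so that $R_1+1=|n|/2$.
\end{proof}

\begin{proof}[Proof in case (C)]
First apply \eqref{thrC} with $\mu$ large and $R_1=\mu^{7/4}$. Absorbing $Wv$ as before, we get $\|r^{\mu-1}v\|\le C(R_1+1)^{\mu+1}$. Choosing $\mu$ so that $R_1+1=|n|/2$ gives
\begin{equation}\label{gevrey}
u(n)=O(e^{-c|n|^{4/7}}).
\end{equation}

Now let $\phi=2\kappa r^{1/2}$ and $\tau=\kappa r^{-1/2}$, so that $rb/\tau=|Z|^2-\frac32|\omega\cdot Z|^2$. We have
$$|Z|^2=|\sin\xi|^2+\sum_j\sinh^2(\tau\omega_j)\ge|\sin\xi|^2+\tau^2,$$
$$
\Re\,\omega\cdot Z=-\frac{p_2}\tau+O(\tau^2),\quad\Im\,\omega\cdot Z=\tau\sigma+O(\tau^3),\quad p_1=p_0+\frac{\tau^2\sigma}2+O(\tau^4).
$$
Multiplying \eqref{SI} by $\omega_k^2$ and summing gives $|\sin\xi|^2+2\sigma p_0+M_0p_0^2\ge0$. Therefore
$$
\frac r\tau b+3\tau^{-2}p_2^2+2M_0p_1^2+2\sigma p_1\ge\tau^2\Big(1+\sigma^2-\frac32\sigma^2\Big)-C\tau^4\ge\frac{\tau^2}4
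$$
for $\tau<\tau_0$, since $|\sigma|\le1$. This is \eqref{pc} with $l=1$ on $\Omega=\{\tau<\tau_0\}$.

Take $R_1=2\kappa^2/\tau_0^2$. By \eqref{gevrey}, $e^\phi v\in\ell^2$. Since $U=0$ and $\tau^2=\kappa^2/r$, Proposition \ref{carleman} gives, for large $\kappa$,
$$
\kappa^{3/2}\|r^{-5/4}e^\phi v\|\le C\|e^\phi(Wv+f_0)\|\le C\|r^{-2}e^\phi v\|+Ce^{2\kappa\sqrt{R_1+1}}.
$$
The first term on the right is absorbed. Choosing $\kappa$ so that $R_1+1=|n|/4$, we get $|u(n)|\le C|n|^{5/4}e^{-\kappa|n|^{1/2}}$ with $\kappa\ge c|n|^{1/2}$.
\end{proof}

\subsection{Decay faster than any exponential}

\begin{lemma}\label{super}
We have $e^{t|n|_1}u\in\ell^2$ for every $t$.
\end{lemma}

\begin{proof}
Let $t$ be the supremum of the admissible rates. It is positive by Lemma \ref{expo}. Suppose it is finite. Write $\mathbf 1=(1,\dots,1)$ and $\bar x=x_1+\dots+x_d$.

\emph{Step 1: no exceptional points.} For $y\in\R^d$ let $Z=\sin(\xi+iy)$. We claim that
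\begin{equation}\label{vertex}
|Z|^2-|\omega\cdot Z|^2+|p_0(\xi+iy)|^2>0
\end{equation}
if $y=t\mathbf 1$ and $\omega$ is a unit vector with all $\omega_j\ge0$.

Otherwise $p_0(\xi+iy)=0$ and $Z=\zeta\omega$ for some $\zeta\in\C$. The latter means
$$
\cosh t\,\sin\xi_j=\omega_j\Re\zeta,\qquad\sinh t\,\cos\xi_j=\omega_j\Im\zeta .
$$
From $\Im p_0=0$ we get $\sum\sin\xi_j=0$, so $\Re\zeta=0$. Then every $\cos\xi_j$ is $\pm1$, and by the second equation they all have the same sign. Now $\Re p_0=0$ gives $|E|=d\cosh t$, contradicting $|E|<d$.

By compactness there are $c_1>0$ and $0<\delta_0<1/(4d)$ such that the left side of \eqref{vertex} is at least $c_1$ whenever $|\omega|=1$, $\min_j\omega_j\ge-\delta_0$ and $|y-t\mathbf 1|\le\delta_0$.

\emph{Step 2: the weight.} Put
\begin{align*}
\Omega&=\{x\in\R^d:|x|>R_1/2,\ \min_jx_j>-\delta_0|x|\},\\
\Gamma&=\{n\in\Z^d:|n|\ge R_1,\ \min_jn_j\ge-\delta_0|n|/2\}.
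\end{align*}
Then $\bar x\ge r/2$ on $\Omega$, and $\Gamma\subset\Omega'$ for large $R_1$. Fix $\delta>0$ with $\delta<t\delta_0$ and $\delta(1+2\sqrt d)<\delta_0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R\ge1$ and $0<\eta<1$ define
$$
\phi=t\bar x+\delta r-\Psi(\bar x),\qquad\Psi(z)=2\delta\int_0^z\chi\big(\eta\log(z'/R)\big)\,dz'.
$$
Then $|\nabla\phi-t\mathbf 1|\le\delta_0$, and $|\Psi^{(k)}(z)|\le C\delta\eta z^{1-k}$ for $k=2,3,4$, uniformly in $R$. Hence
$$
rb=\delta\big(|Z|^2-|\omega\cdot Z|^2\big)-r\Psi''(\bar x)\Big|\sum_jZ_j\Big|^2\ge\delta\big(c_1-C\eta-p_1^2-p_2^2\big).
$$
Fix $\eta$ small. Then \eqref{pc} holds with $\tau=1$, $l=0$, and constants independent of $R$ and $R_1$.

\emph{Step 3: the contradiction.} For large $z$ we have $\Psi'(z)=2\delta$. So $\phi\le(t-\delta)|x|_1+C_R$ on $\Omega$, and $v=1_\Gamma u$ satisfies $e^\phi v\in\ell^2$. Fix $R_1$ large, independently of $R$. Proposition \ref{carleman}, \eqref{cut} and $W=O(r^{-1})$ give
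$$
\|r^{-1/2}e^\phi v\|\le C\|e^\phi f_0\|.
$$
On the support of $f_0$, either $|n|\le R_1+1$ or $\min_jn_j\le-\delta_0|n|/2+2$. In the second case $\bar n\le|n|_1-\delta_0|n|+4$, so
$$\phi(n)\le t|n|_1-(t\delta_0-\delta)|n|+4t.$$
By the definition of $t$, the norm $\|e^\phi f_0\|$ is therefore bounded independently of $R$.

Let $R\to\infty$. We find that $r^{-1/2}e^{t|n|_1+\delta|n|}u$ is square summable over the orthant $\{n_j\ge0\text{ for all }j\}$. The hypotheses are invariant under the reflections $n_j\mapsto-n_j$, so the same holds on every orthant. Since $|n|\ge|n|_1/\sqrt d$, this contradicts the definition of $t$.
\end{proof}

\subsection{Vanishing near infinity}

The last step is the standard recursion (see \cite{Ve,AIM}). Let $M_k$ be the $\ell^2$ norm of $u$ on the hyperplane $n_1=k$, and let $N_k=M_k+M_{k+1}$. For $k>R_0$, equation \eqref{eq} holds on this whole hyperplane. As $V$ is bounded, $M_{k-1}\le CN_k$, hence $N_{k-1}\le(C+1)N_k$. For $k\ge R_0$ it follows that $N_k\le(C+1)^jN_{k+j}$ for all $j\ge1$. The right side tends to $0$ as $j\to\infty$ by Lemma \ref{super}. Thus $u(n)=0$ for $n_1\ge R_0$. The same argument applies to each direction $\pm e_j$, and Theorem \ref{main} is proved. \qed

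\end{document}
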